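\documentclass[12pt]{amsart}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\mc}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\rmax}{\widetilde{\max}}

\begin{document}

\title[Multiplicities and modifications via Stokes' formula]{Multiplicities and modifications via Stokes' formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
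Deng, Li, Liu and Zhou expressed the mixed Hilbert-Samuel multiplicity at an isolated singularity as an intersection number on a desingularization plus a Monge-Amp\`ere mass on the exceptional divisor.
We give a short proof of their formula by identifying both sides with the limit of one integral of smooth forms.
The representation of mixed multiplicities by generalized Lelong numbers follows as well.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Contracting the zero section of a negative vector bundle over a compact complex manifold produces an isolated singularity \cite{Gr62}.
Such a singularity comes with a desingularization, on which the maximal ideal need not become invertible.
Deng, Li, Liu and Zhou \cite{DLLZ24} found a formula for multiplicities that applies in this situation, and based their study of Grauert blow-downs on it.
The purpose of this paper is to give a simpler proof of that formula.

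We begin with the algebraic side.
Let $(Y,y)\subset(\mc^M,0)$ be a reduced analytic germ of pure dimension $n\geq1$, with local ring $\cO$ and maximal ideal $\fM$.

\begin{defn}[see {\cite[\S 1.6.B]{Laz04}}]\label{def:mult}
Let $\fU_1,\dots,\fU_n\subset\cO$ be $\fM$-primary ideals.
For large $t_1,\dots,t_n$, the number $\dim_\mc\cO/\fU_1^{t_1}\cdots\fU_n^{t_n}$ is a polynomial $P(t_1,\dots,t_n)$ of degree $n$.
The \textbf{mixed multiplicity} $e(\fU_1;\dots;\fU_n)$ is the coefficient of $t_1\cdots t_n$ in $P$.\footnote{This is the standard normalization, and the one used in the theorems of \cite{DLLZ24}. In the definition displayed there, $P$ should be read as $n!P$.}
For a single ideal we write
\[
e(\fU):=e(\fU;\dots;\fU)=\lim_{k\to\infty}\frac{n!}{k^n}\dim_\mc\cO/\fU^k .
\]
\end{defn}

Fix a tuple $g_j=(g_{j,1},\dots,g_{j,N_j})$ of generators of each $\fU_j$.
We take $Y$ to be an analytic subset of a small ball on which the $g_j$ are holomorphic, with $Y\cap g_j^{-1}(0)=\{y\}$.
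Norms of tuples are Euclidean, and $d^c=\frac{i}{2\pi}(\bar\partial-\partial)$.
The first step is a formula for the multiplicity in which only smooth forms occur.

\begin{thm}\label{thm:smooth}
Let $U\Subset Y$ be an open neighborhood of $y$, and let $v_j$ be any smooth function on $Y$ that equals $\log|g_j|$ outside a compact subset of $U$. Then
\[
\int_U dd^cv_1\wedge\dots\wedge dd^cv_n
\]
is independent of the choice of the $v_j$, and decreases to $e(\fU_1;\dots;\fU_n)$ as $U$ shrinks to $y$.
\end{thm}

The proof follows a classical plan: replace an ideal by $n$ of its elements, count the sheets of the map they define, and polarize.
This plan is also that of \cite[\S 2]{DLLZ24} and, for regular germs, of \cite[\S 4]{Hi23}.
We choose the $n$ elements as Northcott and Rees do \cite{NR54}, and compare weights by the maximum construction from Demailly's comparison theorem \cite[Chap.~III, \S 7]{Dem}.
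Both arguments are given in full.

We turn to modifications.
Let $\pi:(X,E)\to(Y,y)$ be a \textbf{desingularization}: $X$ is a complex manifold, $\pi$ is proper and holomorphic, $E=\pi^{-1}(y)$ is a hypersurface, and $\pi:X\setminus E\to Y\setminus\{y\}$ is biholomorphic.
As in \cite{DLLZ24}, each ideal determines the following data:
\begin{itemize}
\item the divisor $D_j=\sum_i m_{i,j}E_i$, where the $E_i$ are the irreducible components of $E$ and $m_{i,j}=\min_k\operatorname{ord}_{E_i}\pi^*g_{j,k}$;
\item the closed positive current $T_j=dd^c\pi^*\log|g_j|-[D_j]$, which has the local potential $\log|\pi^*g_j/\sigma_j|$ if $\sigma_j$ is a local equation of $D_j$;
\item the analytic set $A_j\subset E$, given locally by $\pi^*g_j/\sigma_j=0$, where $T_j$ is singular.
\end{itemize}
The intersection number of the compact divisors $D_j$ is
\[
D_1\cdots D_n=\int_{D_1}c_1(\cO_X(D_2))\wedge\dots\wedge c_1(\cO_X(D_n)).
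\]
If all the $A_j$ are empty, the mixed multiplicity equals $(-1)^{n-1}D_1\cdots D_n$.
This goes back to Ramanujam \cite{Ram73}; see also \cite{Le09} and \cite[\S 1.6.B]{Laz04}.
The main theorem of \cite{DLLZ24} supplies the correction term when they are not.

\begin{thm}[{\cite[Theorem 1.3]{DLLZ24}}]\label{thm:main}
Suppose that $\operatorname{codim}(A_{j_1}\cap\dots\cap A_{j_q})\geq q$ whenever $1\leq j_1<\dots<j_q\leq n$. Then
\[
e(\fU_1;\dots;\fU_n)=(-1)^{n-1}D_1\cdots D_n+\int_ET_1\wedge\dots\wedge T_n .
\]
\end{thm}

The proof in \cite{DLLZ24} adapts an approximation method of Pan \cite{Pan24}.
It regularizes the $n$ weights and removes the regularizations one after another.
Since the products of $[E_i]$ with the $T_j$ may be undefined, each limit has to be prepared by integrations by parts, and the number of terms doubles at each stage.

We avoid this by choosing the Chern form $\theta_j$ of $\cO_X(D_j)$ with \emph{compact support} in $\pi^{-1}(U)$.
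Up to $dd^c$ of a compactly supported function, $T_j$ is then the smooth form $dd^c\pi^*v_j-\theta_j$.
In the product of these $n$ forms, every mixed term integrates to zero by Stokes' formula.
The two remaining terms give the integral of Theorem \ref{thm:smooth} and the intersection number.

The description of multiplicities by Lelong numbers, on which the proof in \cite{DLLZ24} rests, becomes a by-product.

\begin{cor}[{\cite[Theorem 1.1]{DLLZ24}}]\label{cor:lelong}
Whether or not the singularity $(Y,y)$ is isolated,
\[
e(\fU_1;\dots;\fU_n)=\lim_{r\to0}\int_{\{|z|<r\}}dd^c\log|g_1|\wedge\dots\wedge dd^c\log|g_n|\wedge[Y].
\]
\end{cor}

For $\fU_j=\fM$ this is Thie's theorem \cite{Thi67}.
For regular germs it is due to Demailly \cite{Dem09} (see also \cite{Hi23}).
For a single ideal it is contained in the generalized King formula of Andersson, Samuelsson Kalm, Wulcan and Yger \cite{ASWY17}.

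\begin{rem}
Some comments on the proof of Theorem \ref{thm:main}:
\begin{itemize}
\item Besides elementary commutative algebra, it uses Stokes' formula, the local structure of finite holomorphic maps and the Poincar\'e-Lelong formula. About $T_1\wedge\dots\wedge T_n$ it uses only the definition.
\item It does not use Thie's theorem, the direct image formula for Lelong numbers or convergence theorems for Monge-Amp\`ere products, all of which enter in \cite{DLLZ24}. Nor does it use Ramanujam's formula or any further blow-up.
\item The germ $(Y,y)$ is assumed irreducible in \cite{DLLZ24}. This is not needed here.
\end{itemize}
\end{rem}

Theorem \ref{thm:smooth} is proved in \S\ref{sec:smooth}. Theorem \ref{thm:main} and Corollary \ref{cor:lelong} are deduced from it in \S\ref{sec:MA}.

\section{Multiplicities and smooth integrals}\label{sec:smooth}

This section is devoted to Theorem \ref{thm:smooth}.
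A function or form on $Y$ is smooth if it is locally the restriction of a smooth one on $\mc^M$.
Integrals are taken over $Y_{\rm reg}$, and a smooth function $u$ is called plurisubharmonic (psh) if $dd^cu\geq0$ there.
We use two textbook facts.
\begin{itemize}
\item[(S)] \emph{Stokes' formula} \cite[Chap.~III, \S 2]{Dem}. Smooth $2n$-forms are integrable on compact subsets of $Y$, and $\int_Yd\eta=0$ if $\eta$ is smooth with compact support.
\item[(F)] \emph{Finite maps} \cite[Chap.~3 and 7]{GR84}. If $f:(Y,y)\to(\mc^n,0)$ has an isolated zero, there are arbitrarily small neighborhoods $U$ of $y$ such that $f:U\to B$ is a finite branched covering of a ball $B$ centered at $0$, with $f^{-1}(0)=\{y\}$. The sheaf $f_*\cO_U$ is coherent, with stalk $\cO$ at $0$.
\end{itemize}
We also fix a regularized maximum $\rmax(a,b)=\frac12(a+b+\kappa(a-b))$, where $\kappa$ is smooth and convex with $\kappa(s)=|s|$ for $|s|\geq1$.
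It is convex and nondecreasing in each variable, so it preserves smooth psh functions, and it equals $\max(a,b)$ when $|a-b|\geq1$.

\begin{defn}
A \textbf{weight} is a smooth psh function $u$ on a punctured neighborhood $Y'\setminus\{y\}$ of $y$ that tends to $-\infty$ at $y$.
For an open neighborhood $U\Subset Y'$ of $y$, a \textbf{filling} of $u$ in $U$ is a smooth function on $Y'$ equal to $u$ outside a compact subset of $U$.
Given weights $u_1,\dots,u_n$ with fillings $v_1,\dots,v_n$ in $U$, put
\[
m_U(u_1,\dots,u_n)=\int_Udd^cv_1\wedge\dots\wedge dd^cv_n .
\]
\end{defn}

Changing one filling changes the integrand by $dd^c$ of a form with compact support in $U$.
By (S), $m_U$ therefore depends only on the weights near $\partial U$.
It is nonnegative, because $\rmax(u_j,-C)$ is a psh filling for large $C$.
If $U'\subset U$, fillings in $U'$ are also fillings in $U$, so
\[
m_U-m_{U'}=\int_{U\setminus U'}dd^cu_1\wedge\dots\wedge dd^cu_n\geq0 .
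\]
Hence $m_U$ decreases to a finite limit $m(u_1,\dots,u_n)$ as $U$ shrinks to $y$.
This limit is symmetric, is multilinear for positive coefficients, and depends only on the germs of the $u_j$ up to additive constants.
We abbreviate $m_U(u,\dots,u)$ and $m(u,\dots,u)$ to $m_U(u)$ and $m(u)$.

\begin{lem}\label{lem:compare}
If $u,w$ are weights and $u-w$ is bounded near $y$, then $m(u)=m(w)$.
\end{lem}

\begin{proof}
Fix $U$ and $t>1$. For large $C$, the weight $\psi=\rmax(tw,u-C)$ equals $tw$ near $\partial U$.
It equals $u-C$ near $y$, since $u-tw\to+\infty$ there. Thus
\[
m(u)=m(\psi)\leq m_U(\psi)=t^nm_U(w).
\]
Shrinking $U$ and letting $t\to1$ gives $m(u)\leq m(w)$. Now exchange $u$ and $w$.
\end{proof}

We treat a single ideal first.

\begin{prop}\label{prop:single}
If the components of $h=(h_1,\dots,h_N)$ generate an $\fM$-primary ideal $\fU$, then $e(\fU)=m(\log|h|)$.
\end{prop}

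\begin{proof}
The graded algebra $F=\bigoplus_k\fU^k/\fM\fU^k$ is generated by the classes of the $h_i$, and $\dim_\mc F_k\leq\dim_\mc\fU^k/\fU^{k+1}=O(k^{n-1})$.
So $\operatorname{Proj}F\subset\mathbb P^{N-1}$ has dimension at most $n-1$, and $n$ generic linear forms have no common zero on it.
Let $f=(f_1,\dots,f_n)$ be the corresponding linear combinations of the $h_i$, and let $\fQ$ be the ideal they generate.
By the Nullstellensatz, $\fU^{s+1}=\fQ\fU^s+\fM\fU^{s+1}$ for some $s$, and Nakayama's lemma gives $\fU^{s+1}=\fQ\fU^s$.
Consequently
\[
\fU^{k+s}\subset\fQ^k\subset\fU^k\quad\text{for all }k,\qquad |h|^{s+1}\leq C|f|\,|h|^s\quad\text{near }y .
\]
The inclusions give $e(\fU)=e(\fQ)$.
The inequality, together with $|f|\leq C|h|$ and Lemma \ref{lem:compare}, gives $m(\log|h|)=m(\log|f|)$.

Let $f:U\to B$ be as in (F).
Its number of sheets $d$ is the generic rank of $f_*\cO_U$, that is, the rank of the finite module $\cO$ over $R=\cO_{\mc^n,0}$.
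We show that $m(\log|f|)$ and $e(\fQ)$ both equal $d$.

If $\lambda$ is a filling of $\log|\zeta|$ in $B\subset\mc^n_\zeta$, then $\lambda\circ f$ is a filling of $\log|f|$ in $U$. Hence, for every such $U$,
\[
m_U(\log|f|)=d\int_B(dd^c\lambda)^n=d\int_{\partial B}d^c\log|\zeta|\wedge(dd^c\log|\zeta|)^{n-1}=d .
\]

The equality $e(\fQ)=d$ is Samuel's formula, whose usual proof is as follows.
Let $\fm$ be the maximal ideal of $R$, so that $\fQ^k=\fm^k\cO$.
The modules $\cO$ and $R^d$ are isomorphic over the fraction field of $R$.
Clearing denominators, we get $R$-linear maps $R^d\to\cO$ and $\cO\to R^d$ with torsion cokernels.
Each cokernel $K$ is a quotient of some $(R/aR)^p$ with $a\neq0$, so $\dim_\mc K/\fm^kK=O(k^{n-1})$.
Reducing the two maps modulo $\fm^k$, we obtain
\[
\dim_\mc\cO/\fQ^k=d\dim_\mc R/\fm^k+O(k^{n-1})=d\,\frac{k^n}{n!}+O(k^{n-1}).\qedhere
\]
\end{proof}

\begin{thm}[= Theorem \ref{thm:smooth}]
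We have $e(\fU_1;\dots;\fU_n)=m(\log|g_1|,\dots,\log|g_n|)$.
\end{thm}

\begin{proof}
Let $P_n$ be the homogeneous part of degree $n$ of the polynomial in Definition \ref{def:mult}.
For positive integers $t_j$, the ideal $\fU_1^{t_1}\cdots\fU_n^{t_n}$ has multiplicity $n!P_n(t_1,\dots,t_n)$.
It is generated by the components of $g_1^{\otimes t_1}\otimes\dots\otimes g_n^{\otimes t_n}$, whose norm is $\prod_j|g_j|^{t_j}$.
By Proposition \ref{prop:single},
\[
n!P_n(t_1,\dots,t_n)=m(t_1\log|g_1|+\dots+t_n\log|g_n|).
\]
Expand the right side by multilinearity and compare the coefficients of $t_1\cdots t_n$.
\end{proof}

\section{Smooth integrals, intersection numbers and Monge-Amp\`ere products}\label{sec:MA}

Before proving Theorem \ref{thm:main} and Corollary \ref{cor:lelong}, we recall the meaning of the products in their statements.
Let $Z$ be an analytic subset of pure dimension $n$ of a complex manifold.
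Let $S_1,\dots,S_n$ be closed positive $(1,1)$-currents on a neighborhood of $Z$, with local psh potentials $p_j$.
The product $S_1\wedge\dots\wedge S_n\wedge[Z]$ is the positive measure $\Theta_1$ given by the recursion
\[
\Theta_{n+1}=[Z],\qquad \Theta_j=dd^c(p_j\Theta_{j+1}).
\]
It is defined if each $p_j\Theta_{j+1}$ has locally finite mass, and the $\Theta_j$ are then closed positive currents supported in $Z$.
By \cite[Theorem 2.5]{Dem93}, this is the case if the $p_j$ are locally bounded outside analytic sets, any $q$ of which meet in $Z$ in dimension at most $n-q$.
This covers both statements, and is the only use of the hypothesis on the $A_j$.

The next lemma is the compactly supported form of the familiar fact that the total Monge-Amp\`ere mass on a compact manifold is cohomological, and it has the same proof.
See \cite{LSW20} for related mass formulas in the compact case.

\begin{lem}\label{lem:mass}
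Suppose that the above product is defined, and let $V\Subset Z$ be open.
Suppose that $S_j=\alpha_j+dd^c\varphi_j$, where $\alpha_j$ is a smooth closed form, $\varphi_j$ is locally the sum of $p_j$ and a smooth function, and $\varphi_j|_Z$ vanishes outside a compact subset of $V$. Then
\[
\int_VS_1\wedge\dots\wedge S_n\wedge[Z]=\int_V\alpha_1\wedge\dots\wedge\alpha_n .
\]
\end{lem}

\begin{proof}
The recursion reads $\Theta_j-\alpha_j\wedge\Theta_{j+1}=dd^c(\varphi_j\Theta_{j+1})$.
Multiplying by $\alpha_1\wedge\dots\wedge\alpha_{j-1}$ and summing over $j$ gives
\[
\Theta_1-\alpha_1\wedge\dots\wedge\alpha_n\wedge[Z]=dd^c\Big(\sum_{j=1}^n\alpha_1\wedge\dots\wedge\alpha_{j-1}\wedge\varphi_j\Theta_{j+1}\Big).
\]
The current in parentheses has compact support in $V$, so its $dd^c$ has integral zero over $V$.
\end{proof}

\begin{thm}[= Theorem \ref{thm:main}]
Under the codimension hypothesis on the $A_j$,
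\[
e(\fU_1;\dots;\fU_n)=(-1)^{n-1}D_1\cdots D_n+\int_ET_1\wedge\dots\wedge T_n .
\]
\end{thm}

\begin{proof}
Let $U\Subset Y$ be an open neighborhood of $y$ and $V=\pi^{-1}(U)$.
Choose fillings $v_j$ of $u_j=\log|g_j|$ in $U$, and put $\beta_j=dd^c\pi^*v_j$.

The canonical section $s_j$ of $\cO_X(D_j)$ has no zeros outside the compact set $E$.
By a partition of unity, $\cO_X(D_j)$ thus has a smooth metric for which $|s_j|=1$ outside a compact subset of $V$.
Its Chern form $\theta_j$ has compact support in $V$, like a Thom form (cf.\ \cite[\S 6]{BT82}), and the Poincar\'e-Lelong formula reads
\begin{equation}\label{eq:PL}
dd^c\log|s_j|=[D_j]-\theta_j .
\end{equation}
Therefore
\[
T_j=\beta_j-\theta_j+dd^c\varphi_j,\qquad \varphi_j=\pi^*(u_j-v_j)-\log|s_j| .
\]
Locally $\varphi_j$ is $\log|\pi^*g_j/\sigma_j|$ plus a smooth function, which also defines it on $E$.
It vanishes outside a compact subset of $V$. Lemma \ref{lem:mass} with $Z=X$ gives
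\[
\int_VT_1\wedge\dots\wedge T_n=\int_V(\beta_1-\theta_1)\wedge\dots\wedge(\beta_n-\theta_n).
\]
Expanding the right side produces three kinds of terms.
\begin{itemize}
\item A term containing some $\beta_j$ and some $\theta_k$ has the form $dd^c\big((\pi^*v_j)\,\gamma\big)$, where $\gamma$ is smooth and closed with compact support in $V$. Its integral is zero.
\item The integral of $\beta_1\wedge\dots\wedge\beta_n$ is $m_U(u_1,\dots,u_n)$, since $\pi$ is biholomorphic outside $E$.
\item The integral of $\theta_1\wedge\dots\wedge\theta_n$ is $\int_{D_1}\theta_2\wedge\dots\wedge\theta_n=D_1\cdots D_n$. This follows by pairing \eqref{eq:PL} for $j=1$ with the closed form $\theta_2\wedge\dots\wedge\theta_n$, since $\log|s_1|$ has compact support.
\end{itemize}
Hence
\[
\int_VT_1\wedge\dots\wedge T_n=m_U(u_1,\dots,u_n)+(-1)^nD_1\cdots D_n .
\]
As $U$ shrinks to $y$, the sets $V$ decrease to $E$, and $m_U(u_1,\dots,u_n)$ tends to $e(\fU_1;\dots;\fU_n)$ by Theorem \ref{thm:smooth}.
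\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lelong}]
Let $U=Y\cap\{|z|<r\}$ with $r$ small.
Let $\chi$ be a smooth function with compact support in $\{|z|<r\}$ that equals $1$ near $0$.
Then $v_j=(1-\chi)\log|g_j|$ is smooth on a neighborhood of $Y$ in $\mc^M$, and restricts to a filling of $\log|g_j|$ in $U$.
Lemma \ref{lem:mass} with $Z=Y$, $\alpha_j=dd^cv_j$ and $\varphi_j=\chi\log|g_j|$ gives
\[
\int_{\{|z|<r\}}dd^c\log|g_1|\wedge\dots\wedge dd^c\log|g_n|\wedge[Y]=m_U(\log|g_1|,\dots,\log|g_n|).
\]
Let $r\to0$ and apply Theorem \ref{thm:smooth}.
\end{proof}

\end{document}
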